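\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}

\title{Attainable frequencies of standard emitters (clocks) and their synchronization in spaces with affine connections and metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The set of states in which a standard emitter can arrive at a given event is determined, up to closure, for arbitrary torsion and non-metricity. For emitters running without correction, the spaces fall into three types. In the first type the frequency ratio of two reunited emitters is given by the integral of a 1-form. In the second type this is still true of their clock rates, but their wave vectors can be brought arbitrarily close to differing by any prescribed map of determinant one. In the third type the ratio of the rates is unrestricted as well. These effects occur in arbitrarily small regions. If the Lorentz factor is limited to $\Gamma$, the largest logarithmic frequency ratio in a globally hyperbolic space is bounded, of order $\Gamma$, or of order $\Gamma^{2}$, respectively. Necessary and sufficient conditions follow for the synchronization and for the calibration of the signal velocity, the frequency, and the wave length.

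\textit{Short title}: Attainable frequencies of standard clocks
\end{abstract}

\section{Introduction}

\subsection{General remarks}

1. A standard emitter travels with an observer and provides the reference against which incoming signals are measured. Manoff \cite{Manoff} expressed the variation of the velocity $l_{u}$, the frequency $\omega$, and the length $\lambda$ of its signals as integrals along a given world line in a space with affine connections and metrics [$(\overline{L}_{n},g)$-space]. He called an emitter calibrated if these quantities are constant, and he showed that a generalized Fermi-Walker transport \cite{ManoffFW} is sufficient for calibration and for synchronization. His integrals for $\omega$ and $\lambda$ contain the direction of the signal at every instant, and this direction itself depends on the history of the emitter.

2. The dependence of the rate of a clock on its history is known as the second clock effect. For the standard clocks of Perlick \cite{Perlick} in a Weyl space, Avalos, Dahia, and Romero \cite{ADR} proved that its absence forces the Weyl form to be closed. Delhom, Lobo, Olmo, and Romero \cite{DLOR} obtained the ratio of two rates for arbitrary non-metricity. They noted that only one combination of traces and the totally symmetric trace-free part contribute, and that the latter enters with the square of the Lorentz factor in circular motion. A dependence on the speed was also discussed in \cite{Quiros}. The extremals of Perlick's time in Weyl spaces are studied in \cite{RDLR}.

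For vectors under \textit{parallel} transport, path independence of scalar products is governed by the symmetric part of the curvature \cite{BHK}. Such vectors do not remain in the rest space of an accelerated observer. A Fermi-Walker derivative for metric-affine spaces was considered in \cite{BCCF}, where it is found that orthonormal frames are not preserved.

3. To our knowledge, the following questions have not been answered for a general connection:
\begin{itemize}
\item which states an emitter can reach between two given events, if its world line is free;
\item how far two reunited emitters can differ;
\item in exactly which spaces they agree without any correction.
\end{itemize}

4. Section 2 answers the first question (Proposition 1). Section 3 answers the second (Propositions 2--4) and the third (Proposition 5). Section 4 contains concluding remarks. The central outcome is that \textit{either the non-metricity is built from two 1-forms, which then determine the frequency, or the frequency ratio of two uncorrected emitters is unbounded in arbitrarily small regions}.

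5. Two ideas are borrowed from control theory. One is the description of reachable sets by convex hulls and majorization when fast rotations are available. It was developed for compact groups by Khaneja, Brockett, and Glaser \cite{KBG} and, for time-dependent drift, by Yuan and Khaneja \cite{YK}. The other is the production of a finite drift by small rapid oscillations \cite{KJ}. Here that drift is the Thomas precession \cite{Thomas}. The versions needed are proved below.

\textit{Remark.} As in \cite{Manoff,DLOR}, an emitter is defined by a transport law. Whether a real atom obeys that law depends on the coupling of matter to the connection \cite{BHK,HL} and is not examined here.

\subsection{Definitions and symbols}

1. $M$ is a smooth connected manifold of dimension $n=m+1\geq3$. It carries a time-oriented metric $g$ of signature $(-,+,\dots,+)$ and an arbitrary affine connection $\nabla$. The non-metricity is
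\begin{equation}
Q(X;Y,Z):=X[g(Y,Z)]-g(\nabla_{X}Y,Z)-g(Y,\nabla_{X}Z). \label{Q}
\end{equation}
In a $(\overline{L}_{n},g)$-space one takes $g(X,Y)=g_{\overline{i}\overline{j}}X^{i}Y^{j}$ and the contravariant connection, and (\ref{Q}) is then $(\nabla_{X}g)(Y,Z)$. We put $\vartheta(X):=\operatorname{tr}_{g}Q(X;\cdot,\cdot)$.

2. A \textit{world line} is a smooth future-directed timelike curve on a compact interval. Its metric arc length is $s$ and its unit tangent is $e$. The index $\perp$ denotes projection on the rest space $e^{\perp}$.

\textit{End data} consist of events $p$ and $q\in I^{+}(p)$, with future unit timelike vectors $e_{p}$, $e_{q}$. The set of world lines with these end points and tangents is $\mathcal{W}$. We write $V_{p}:=e_{p}^{\perp}$, $V_{q}:=e_{q}^{\perp}$, and $I:=I^{+}(p)\cap I^{-}(q)$.

3. Following \cite{Manoff}, an emitter has a velocity vector $u=d/d\tau=l_{u}e$, where $\tau$ is the reading of its clock, and wave vectors $k\in e^{\perp}$. A signal with wave vector $k\neq0$ has
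\[
\omega=l_{u}|k|,\qquad\lambda=2\pi/|k|.
\]
The rate of the clock is $d\tau/ds=1/l_{u}$.

4. For an isomorphism $P$ of $m$-dimensional Euclidean spaces, $\nu(P)$ is the list of the logarithms of its singular values in decreasing order. For decreasing lists, $\nu\prec\mu$ (majorization) means
\[
\nu_{1}+\dots+\nu_{r}\leq\mu_{1}+\dots+\mu_{r}\quad(1\leq r\leq m),\qquad\text{with equality for }r=m.
\]
We use two classical facts \cite{MOA}. By Rado's theorem, $\nu\prec\mu$ if and only if $\nu$ is a convex combination of permutations of $\mu$. By Ky Fan's principle, the trace of a symmetric form on an $r$-dimensional subspace is at most the sum of its $r$ largest eigenvalues.

\section{Standard emitter (clock) between two events}

\subsection{Variation of the signals along a world line}

1. A \textit{standard emitter with response} $(\kappa,K)$ obeys
\begin{equation}
g(\nabla_{e}u,u)=\kappa\,g(u,u),\qquad(\nabla_{e}k)_{\perp}=Kk. \label{law}
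\end{equation}
The number $\kappa$ and the endomorphism $K$ of $e^{\perp}$ are arbitrary smooth functions of the event and of $e$. From (\ref{Q}) and (\ref{law}),
\begin{equation}
\frac{d}{ds}\log l_{u}=\alpha,\qquad\frac{d}{ds}g(k,k')=2B(k,k'), \label{var}
\end{equation}
where
\begin{align*}
\alpha&:=\kappa-\tfrac12Q(e;e,e),\\
B(k,k')&:=\tfrac12[Q(e;k,k')+g(Kk,k')+g(k,Kk')].
\end{align*}
Integration of (\ref{var}) gives the relations (A)--(C) of \cite{Manoff}, with $g(u,\nabla_{u}u)=-l_{u}^{3}\kappa$ and with $l_{u}g(Kk,k)/|k|^{2}$ in the role of the Hubble function $H$. The emitter is \textit{calibrated} if $\alpha=0$ and $B=0$. In that case (\ref{law}) is a generalized Fermi-Walker transport.

2. Along $\gamma\in\mathcal{W}$ the value of $l_{u}$ is multiplied by $l_{\gamma}:=\exp\int_{\gamma}\alpha\,ds$, and the wave vectors undergo an isomorphism $P_{\gamma}:V_{p}\rightarrow V_{q}$. We call $(l_{\gamma},P_{\gamma})$ the \textit{final state}. It gives
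\[
\frac{\omega(q)}{\omega(p)}=l_{\gamma}\frac{|P_{\gamma}k|}{|k|},\qquad\frac{\lambda(q)}{\lambda(p)}=\frac{|k|}{|P_{\gamma}k|}.
\]
The orientation of $P_{\gamma}$ depends only on the homotopy class of the path $\gamma$, because $e$ and $m$ independent wave vectors form a continuous frame along it.

Let $E_{1},\dots,E_{m}$ be an orthonormal frame of $e^{\perp}$ along $\gamma$. The matrix of $P_{\gamma}$ is the final value of the solution of
\begin{equation}
\dot{A}=CA,\qquad A(0)=1,\qquad C_{ij}=g(E_{i},KE_{j})-g(E_{i},\nabla_{e}E_{j}). \label{A}
\end{equation}
By (\ref{Q}), the symmetric part of $C$ is the matrix of $B$.

\subsection{Rotation of the wave vectors by small oscillations}

1. Limits in (\ref{A}) will be taken by means of a standard observation.

\textit{Lemma 1.} Let $C_{N}$ and $C$ be uniformly bounded measurable matrix functions on $[0,T]$, with $\int_{0}^{t}C_{N}\rightarrow\int_{0}^{t}C$ for every $t$. Then the solutions of $\dot{A}_{N}=C_{N}A_{N}$, $A_{N}(0)=1$, converge uniformly to the solution of $\dot{A}=CA$, $A(0)=1$.

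\textit{Proof.} The $A_{N}$ are uniformly bounded and uniformly Lipschitz, and $C_{N}\rightarrow C$ weakly in $L^{2}$. Hence every subsequence has a uniformly convergent subsequence, whose limit satisfies $A(t)=1+\int_{0}^{t}CA$. This equation has only one solution. $\square$

2. An arbitrarily small change of position and velocity can add any rotation to (\ref{A}).

\textit{Lemma 2.} Let $\gamma\in\mathcal{W}$ be parametrized by arc length $t\in[0,T]$. Let $\Omega(t)$ be a smooth antisymmetric matrix with compact support in $(0,T)$. There are $\gamma_{N}\in\mathcal{W}$, converging to $\gamma$ in $C^{1}$, such that the matrix of $P_{\gamma_{N}}$ converges to $A(T)$, where $\dot{A}=(C+\Omega)A$ and $A(0)=1$.

\textit{Proof.} With the exponential map of $g$, the map $(t,y)\mapsto\exp_{\gamma(t)}(y_{i}E_{i})$ is a local diffeomorphism for small $y\in\mathbb{R}^{m}$. Pull all fields back by it. Orthonormalization of $\partial_{t},\partial_{y_{1}},\dots,\partial_{y_{m}}$ gives a frame $f_{0},\dots,f_{m}$ equal to $e,E_{1},\dots,E_{m}$ on $y=0$.

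Write the unit tangent of a nearby curve $(t,y(t))$ as $z_{0}f_{0}+z$, where $z=z_{i}f_{i}$ and $z_{0}=(1+|z|^{2})^{1/2}$. Its rest space has the orthonormal frame
\[
E_{i}'=f_{i}+z_{i}f_{0}+\frac{z_{i}}{1+z_{0}}\,z.
\]
In this frame, and with the parameter $t$, the coefficient in (\ref{A}) is
\begin{equation}
C_{ij}'=\frac{z_{i}\dot{z}_{j}-z_{j}\dot{z}_{i}}{1+z_{0}}+G_{ij}(t,y,\dot{y}). \label{thomas}
\end{equation}
The first term is the Thomas precession. It comes from differentiating the coefficients of $E_{j}'$ and using $g(E_{i}',z)=z_{0}z_{i}$ and $z_{0}\dot{z}_{0}=z_{i}\dot{z}_{i}$. The second term contains $K$ and the covariant derivatives of $f_{0},\dots,f_{m}$. It is smooth, and $G(t,0,0)=C(t)$.

Choose distinct positive integers $r_{ij}$ for $i<j$. Choose a smooth function $\chi$ with compact support in $(0,T)$, equal to $1$ on the support of $\Omega$. With the standard basis $\epsilon_{i}$ of $\mathbb{R}^{m}$, define $\gamma_{N}$ by
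\[
y=\sum_{i<j}(r_{ij}N)^{-3/2}\left[\chi\sin(r_{ij}Nt)\,\epsilon_{i}-2\Omega_{ij}\cos(r_{ij}Nt)\,\epsilon_{j}\right].
\]
Then $y=O(N^{-3/2})$, $\dot{y}=O(N^{-1/2})$, and $\ddot{y}=O(N^{1/2})$. Thus $\gamma_{N}\in\mathcal{W}$ for large $N$, and $\gamma_{N}\rightarrow\gamma$ in $C^{1}$. Near both ends $E_{i}'=E_{i}$.

The components $z_{i}$ are smooth functions of $(t,y,\dot{y})$, equal to $\dot{y}_{i}(1-|\dot{y}|^{2})^{-1/2}$ at $y=0$. Therefore $z_{i}=\dot{y}_{i}+O(N^{-1})$ and $\dot{z}_{i}=\ddot{y}_{i}+O(1)$, and (\ref{thomas}) becomes
\[
C_{ij}'=C_{ij}+\tfrac12(\dot{y}_{i}\ddot{y}_{j}-\dot{y}_{j}\ddot{y}_{i})+O(N^{-1/2}).
\]
In the middle term, products of summands with the same frequency give $\chi\Omega_{ij}(\cos^{2}+\sin^{2})+o(1)=\Omega_{ij}+o(1)$. Products with different frequencies are bounded, and their integrals over $[0,t]$ tend to zero by the Riemann-Lebesgue lemma. Lemma 1 completes the proof. $\square$

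\subsection{Attainable states of a standard emitter}

Let $b=(b_{1},\dots,b_{m})$ be the eigenvalues of $B$ in decreasing order. Define
\begin{align*}
\mu(\gamma)&:=\int_{\gamma}b\,ds,\\
\mathcal{K}(\gamma)&:=\{P:V_{p}\rightarrow V_{q}\;:\;\det(P_{\gamma}^{-1}P)>0,\ \nu(P)\prec\mu(\gamma)\}.
\end{align*}
Both $\log l_{\gamma}$ and $\mu(\gamma)$ are integrals of continuous functions of position and velocity. They contain neither the torsion nor the acceleration nor the direction of a signal.

\textit{Proposition 1.} For every connection, every response, and every $\gamma\in\mathcal{W}$:

(a) $P_{\gamma}\in\mathcal{K}(\gamma)$.

(b) A pair $(l,P)$ is the limit of the final states of a sequence in $\mathcal{W}$ converging to $\gamma$ in $C^{1}$ if and only if $l=l_{\gamma}$ and $P\in\mathcal{K}(\gamma)$.

Consequently, the set of all final states has the same closure as
\[
\bigcup_{\gamma\in\mathcal{W}}\{l_{\gamma}\}\times\mathcal{K}(\gamma).
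\]

\textit{Proof.} (a) By (\ref{var}), the logarithmic derivative of the volume spanned by $r$ independent wave vectors is the trace of $B$ on their span. This trace is at most $b_{1}+\dots+b_{r}$, with equality for $r=m$. The largest factor by which $P_{\gamma}$ multiplies an $r$-volume is the product of its $r$ largest singular values. Integration gives (a).

(b) Necessity follows from (a), because $l_{\gamma}$ and $\mu(\gamma)$ are continuous in $C^{1}$ and nearby paths are homotopic.

For sufficiency, let $\mathcal{A}$ be the set of limits of the matrices of $P_{\gamma_{N}}$ over all sequences $\gamma_{N}\rightarrow\gamma$. It is closed, by a diagonal argument. By Lemma 2 it contains the final value of the solution of $\dot{A}=(C+\Omega)A$, $A(0)=1$. By cutting off near the ends and using Lemma 1, this extends to every smooth antisymmetric $\Omega$ on $[0,T]$.

Let $R(t)$ be a smooth path in $SO(m)$ with $R(0)=1$ and $R(T)=O$. Take $\Omega=B-C+\dot{R}R^{\top}$. Then $A=R\widetilde{A}$, where
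\begin{equation}
\dot{\widetilde{A}}=R^{\top}BR\,\widetilde{A},\qquad\widetilde{A}(0)=1, \label{red}
\end{equation}
so that $O\widetilde{A}(T)\in\mathcal{A}$. Since $SO(m)$ is connected, every piecewise constant $R$ is almost everywhere the limit of such paths, for any prescribed $O$. By Lemma 1, $O\widetilde{A}(T)\in\mathcal{A}$ for every piecewise constant $R$ and every $O\in SO(m)$.

Now let $P\in\mathcal{K}(\gamma)$ and $\nu=\nu(P)$. The matrix of $P$ has positive determinant, so it equals $OU^{\top}\exp(\operatorname{diag}\nu)U$ with $O,U\in SO(m)$. Write $\nu=\sum_{\pi}c_{\pi}\,\pi\mu(\gamma)$ as a convex combination over the permutations $\pi$. Divide $[0,T]$ into $N$ equal intervals, and each of them into pieces of relative lengths $c_{\pi}$. On the piece $\pi$ of the interval starting at $t_{0}$, choose a constant $R\in SO(m)$ with
\[
R^{\top}B(t_{0})R=U^{\top}\operatorname{diag}(\pi b(t_{0}))U.
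\]
The condition $\det R=1$ can always be met by changing the sign of an eigenvector. As $N\rightarrow\infty$, the coefficient in (\ref{red}) converges, in the sense of Lemma 1, to $U^{\top}\operatorname{diag}(\sum_{\pi}c_{\pi}\pi b(t))U$. These matrices commute for different $t$. Hence $\widetilde{A}(T)\rightarrow U^{\top}\exp(\operatorname{diag}\nu)U$, and the matrix of $P$ lies in $\mathcal{A}$. $\square$

For a fixed $k\neq0$, the ratio $|Pk|/|k|$ with $P\in\mathcal{K}(\gamma)$ takes exactly the values from $\exp\mu_{m}$ to $\exp\mu_{1}$. The limiting frequencies on world lines tending to $\gamma$ therefore fill exactly the interval
\begin{equation}
l_{\gamma}\exp\mu_{m}(\gamma)\leq\frac{\omega(q)}{\omega(p)}\leq l_{\gamma}\exp\mu_{1}(\gamma). \label{int}
\end{equation}

\section{Free-running standard emitter (clock)}

We call an emitter \textit{free-running} if $\kappa=0$ and $K=0$. Its clock is then that of \cite{Perlick,DLOR}. It satisfies the conditions $g(u,\nabla_{u}u)=0$ and $H=0$, which give calibration in Einstein's theory \cite{Manoff}. In this section all emitters are free-running, unless stated otherwise. Since now $\alpha+\operatorname{tr}B=\frac12\vartheta(e)$,
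\begin{equation}
\log l_{\gamma}+\log|\det P_{\gamma}|=\log l_{\gamma}+\sum_{i}\mu_{i}(\gamma)=\frac12\int_{\gamma}\vartheta. \label{vol}
\end{equation}

\subsection{Three types of non-metricity}

1. Consider the following conditions, in which $\sigma$, $w$, and $\eta$ are 1-forms:
\begin{align}
Q(X;X,X)&=\sigma(X)\,g(X,X),\tag{S}\\
Q(X;Y,Z)&=w(X)g(Y,Z)+\eta(Y)g(X,Z)+\eta(Z)g(X,Y).\tag{V}
\end{align}
Condition (V) implies (S), with $\sigma=w+2\eta$. The forms are determined linearly by $Q$, and so they are smooth. Weyl's non-metricity is (V) with $\eta=0$.

\textit{Definition.} An open set is of \textit{type I} if (V) holds throughout it. It is of \textit{type II} if (S) holds throughout and (V) fails somewhere. It is of \textit{type III} if (S) fails somewhere.

2. Both conditions can be read from the light cone. Part (b) below is in substance the algebraic step in the theorem of Matveev and Scholz \cite{MS}.

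\textit{Lemma 3.} At a point of $M$:

(a) (S) holds if and only if $Q(\xi;\xi,\xi)=0$ for all null $\xi$.

(b) (V) holds if and only if $Q(\xi;\xi,Y)=0$ for all null $\xi$ and all $Y\perp\xi$.

\textit{Proof.} Substitution shows that (S) and (V) imply the stated identities. For the converses, divide a polynomial vanishing on the null cone by $g(X,X)=-X_{0}^{2}+|\mathbf{X}|^{2}$. The remainder $r_{0}(\mathbf{X})+X_{0}r_{1}(\mathbf{X})$ vanishes at $X_{0}=\pm|\mathbf{X}|$, so it is zero. This proves (a).

For (b), define $\Phi(X)$ by $g(\Phi(X),Y)=Q(X;X,Y)$. By assumption $X\wedge\Phi(X)$ vanishes on the cone. Hence it equals $g(X,X)W(X)$, where $W$ is a bivector linear in $X$, and $X\wedge W=0$. For any $r$-vector $W$ that is homogeneous of degree $d$ in $X$, the operator $\delta=\sum_{a}\iota_{dX^{a}}\,\partial/\partial X^{a}$ satisfies
\[
\delta(X\wedge W)+X\wedge\delta W=(n-r+d)W.
\]
Thus our $W$ equals $X\wedge\varphi$ for a constant vector $\varphi$. Applying the same identity to $\Phi-g(X,X)\varphi$ gives $\Phi(X)=g(X,X)\varphi+\psi(X)X$ for a covector $\psi$. The tensor (V) with $\eta=g(\varphi,\cdot)$ and $w=\psi-\eta$ has this same $\Phi$. Its difference from $Q$ is antisymmetric in the first two arguments and symmetric in the last two, and therefore vanishes. $\square$

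\subsection{Variation of the signals at high speed}

1. Fix a future unit timelike field $f_{0}$ on $M$, and let $\Gamma_{e}:=-g(e,f_{0})$ be the Lorentz factor. At a point, complete $f_{0}$ to an orthonormal frame such that $e=\Gamma_{e}(f_{0}+\beta f_{1})$ with $0\leq\beta<1$. Take $E_{1}=\Gamma_{e}(\beta f_{0}+f_{1})$ and $E_{i}=f_{i}$ for $i\geq2$, and put $\xi=f_{0}+f_{1}$. Both $e$ and $E_{1}$ equal $\Gamma_{e}\xi+O(1/\Gamma_{e})$. Uniformly over compact subsets of $M$, and for $i,j\geq2$,
\begin{equation}
\begin{aligned}
\alpha&=-\tfrac12\Gamma_{e}^{3}Q(\xi;\xi,\xi)+O(\Gamma_{e}),&B_{1i}&=\tfrac12\Gamma_{e}^{2}Q(\xi;\xi,f_{i})+O(1),\\
B_{11}&=\tfrac12\Gamma_{e}^{3}Q(\xi;\xi,\xi)+O(\Gamma_{e}),&B_{ij}&=O(\Gamma_{e}).
\end{aligned}\label{asym}
\end{equation}

2. The integrals $\log l_{\gamma}$, $\mu(\gamma)$, and $\int_{\gamma}\vartheta$ are also defined for world lines with corners. Rounding a corner by mollification in a chart changes them arbitrarily little. It also raises a bound on $\Gamma_{e}$ arbitrarily little, since the future vectors obeying such a bound form a convex cone.

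\textit{Lemma 4.} Let $I$ be of type II or III. There are $c>0$ and mutually homotopic piecewise smooth world lines $\gamma_{\beta}$, $\beta_{0}\leq\beta<1$, with the given end data and with the following properties, where $\Gamma=(1-\beta^{2})^{-1/2}$.

(i) $\Gamma_{e}\leq\Gamma$ along $\gamma_{\beta}$.

(ii) $l_{\gamma_{\beta}}$ is continuous in $\beta$, and $\int_{\gamma_{\beta}}\vartheta$ has a finite limit as $\beta\rightarrow1$.

(iii) For type II, $\mu_{1}-\mu_{m}\geq c\Gamma$. For type III, $\mu_{1}-\mu_{m}\geq c\Gamma^{2}$ and $|\log l_{\gamma_{\beta}}|\geq c\Gamma^{2}$.

\textit{Proof.} By Lemma 3 there are a point $x\in I$ and an orthonormal frame at $x$, beginning with $f_{0}$, such that $\xi=f_{0}+f_{1}$ satisfies $Q(\xi;\xi,\xi)\neq0$ for type III and $Q(\xi;\xi,f_{2})\neq0$ for type II. In the latter case $f_{2}$ is obtained from $Y$ by subtracting a multiple of $\xi$ and normalizing. Extend the frame to a neighbourhood of $x$.

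Let $x_{\beta}(t)$, $0\leq t\leq\varepsilon$, be the integral curve of $f_{0}+\beta f_{1}$ from $x$, for $0\leq\beta\leq1$. For small $\varepsilon$ these curves lie in a compact subset of $I$ on which the chosen component of $Q$ keeps its sign and is bounded away from zero.

Join $p$ to $x$ by a fixed world line with initial tangent $e_{p}$. Join $x_{1}(\varepsilon)$ to $q$ by a world line with final tangent $e_{q}$. For $\beta$ near $1$, deform the initial part of the latter, smoothly in $\beta$, so that it starts at $x_{\beta}(\varepsilon)$ and remains timelike. The three legs form $\gamma_{\beta}$.

On the outer legs $\Gamma_{e}$ is bounded independently of $\beta$. This gives (i) for $\beta_{0}$ near $1$. All legs depend on $\beta\in[\beta_{0},1]$ continuously in $C^{1}$, which gives (ii). On the middle leg $\Gamma_{e}=\Gamma$ and $ds=dt/\Gamma$. Now (iii) follows from (\ref{asym}) and
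\[
b_{1}-b_{m}\geq\max\{|B_{11}-B_{22}|,\,2|B_{12}|\},
\]
because the outer legs contribute bounded amounts. $\square$

\subsection{Comparison of two reunited emitters}

1. Let two emitters leave $p$ in the same state along $\gamma,\gamma'\in\mathcal{W}$. Their \textit{comparison} at $q$ is the pair
\[
\rho=l_{\gamma}/l_{\gamma'},\qquad S=P_{\gamma}P_{\gamma'}^{-1}.
\]
To a wave vector $k$ of the second emitter corresponds the wave vector $Sk$ of the first, and the ratio of their frequencies is $\rho|Sk|/|k|$. Let $\mathcal{C}$ be the closure of the set of all comparisons in $\mathbb{R}_{+}\times GL(V_{q})$. We write $\oint$ for $\int_{\gamma}-\int_{\gamma'}$.

\textit{Proposition 2.} For any end data, however close $p$ and $q$ may be:

(a) If $I$ is of type I, then $\rho=\exp\frac12\oint\sigma$, and $S$ is an isometry multiplied by $\exp\frac12\oint w$.

(b) If $I$ is of type II, then $\rho=\exp\frac12\oint\sigma$, and $\mathcal{C}$ contains $(1,S)$ for every $S$ with $\det S=1$.

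(c) If $I$ is of type III, then $\mathcal{C}$ contains $(1/\det S,S)$ for every $S$ with $\det S>0$.

\textit{Proof.} Under (S), $\alpha=\frac12\sigma(e)$. Under (V), also $B=\frac12w(e)g$ on $e^{\perp}$. This gives (a) and the formula in (b).

Let $S$ be as in (b) or (c). Choose $\beta_{j},\beta_{j}'\rightarrow1$ with $l_{\gamma_{\beta_{j}}}/l_{\gamma_{\beta_{j}'}}=1/\det S$. For type II take $\beta_{j}=\beta_{j}'$. For type III use the intermediate value theorem: by Lemma 4, $\log l_{\gamma_{\beta}}$ is continuous and tends to $+\infty$ or to $-\infty$. Round the corners, with errors tending to zero, to obtain $\gamma_{j},\gamma_{j}'\in\mathcal{W}$.

Let $\overline{\mu}$ denote the mean of the entries of $\mu$. By (\ref{vol}) and Lemma 4(ii),
\begin{equation}
m[\overline{\mu}(\gamma_{j})-\overline{\mu}(\gamma_{j}')]\rightarrow\log\det S. \label{mean}
\end{equation}
Choose an isometry $O:V_{p}\rightarrow V_{q}$ with the orientation belonging to the common homotopy class. Put $\widehat{S}=(\det S)^{-1/m}S$ and
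\[
P_{j}=\exp[\overline{\mu}(\gamma_{j})]\,\widehat{S}O,\qquad P_{j}'=\exp[\overline{\mu}(\gamma_{j}')]\,O.
\]
For a decreasing list $\mu$ and $1\leq r<m$,
\[
\sum_{i\leq r}(\mu_{i}-\overline{\mu})=\frac1m\sum_{i\leq r<i'}(\mu_{i}-\mu_{i'})\geq\frac{\mu_{1}-\mu_{m}}{m}.
\]
By Lemma 4(iii) the right side tends to infinity along both sequences, whereas $\nu(\widehat{S})$ is fixed and has sum zero. Hence $P_{j}\in\mathcal{K}(\gamma_{j})$ and $P_{j}'\in\mathcal{K}(\gamma_{j}')$ for large $j$. Proposition 1 gives
\[
(l_{\gamma_{j}}/l_{\gamma_{j}'},\,P_{j}(P_{j}')^{-1})\in\mathcal{C}.
\]
By (\ref{mean}), these pairs converge to $(1/\det S,S)$. $\square$

\textit{Remark.} The inclusions cannot be enlarged in general. If $M$ is orientable and $\vartheta$ is exact, then (\ref{vol}) shows that $\mathcal{C}$ equals the set in (c). The same holds in (b) if $\sigma$ is exact as well.

2. The discrepancy is finite under a speed limit. Let $\Delta_{l}(\Gamma)$, $\Delta_{\omega}(\Gamma)$, and $\Delta_{\lambda}(\Gamma)$ be the suprema of
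\[
|\log\rho|,\qquad\left|\log(\rho|Sk|/|k|)\right|,\qquad\left|\log(|Sk|/|k|)\right|
\]
over all $k\neq0$ and all $\gamma,\gamma'\in\mathcal{W}$ with $\Gamma_{e}\leq\Gamma$. The symbol $\asymp$ means upper and lower bounds with positive constants for large $\Gamma$. The constants depend on the space, on $f_{0}$, and on the end data.

\textit{Proposition 3.} If $(M,g)$ is globally hyperbolic, the orders of growth are
\[
\begin{array}{c|ccc}
\text{type of }I&\Delta_{l}&\Delta_{\omega}&\Delta_{\lambda}\\\hline
\text{I}&O(1)&O(1)&O(1)\\
\text{II}&O(1)&\asymp\Gamma&\asymp\Gamma\\
\text{III}&\asymp\Gamma^{2}&\asymp\Gamma^{2}&\asymp\Gamma^{2}
\end{array}
\]

\textit{Proof.} The set $J^{+}(p)\cap J^{-}(q)$ is compact, and the causal curves in it have uniformly bounded length in any auxiliary Riemannian metric \cite{BEE}. Thus $\int_{\gamma}\Gamma_{e}\,ds\leq L$ on $\mathcal{W}$ for a constant $L$. By (\ref{var}),
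\[
|\log l_{\gamma}|\leq\int_{\gamma}|\alpha|\,ds,\qquad\left|\log\frac{|P_{\gamma}k|}{|k|}\right|\leq\int_{\gamma}\Vert B\Vert\,ds.
\]
By (\ref{asym}) and Lemma 3, $\alpha$ is $O(\Gamma_{e})$ for types I and II and $O(\Gamma_{e}^{3})$ for type III. Likewise $\Vert B\Vert$ is $O(\Gamma_{e})$, $O(\Gamma_{e}^{2})$, and $O(\Gamma_{e}^{3})$ for the three types. This proves all upper bounds.

For the lower bounds, take the line of Lemma 4 with Lorentz factor $\Gamma/2$ and round it. All lines sufficiently close to it in $C^{1}$ obey $\Gamma_{e}\leq\Gamma$. By Proposition 1 and (\ref{int}), both $\Delta_{\omega}$ and $\Delta_{\lambda}$ are at least $\mu_{1}-\mu_{m}$. For $\Delta_{l}$ in type III, compare this line with a fixed element of $\mathcal{W}$. Lemma 4(iii) gives the stated orders. $\square$

3. The elapsed reading of the clock, normalized by $l_{u}(p)=1$, is $\tau(\gamma)=\int_{\gamma}ds/l_{u}$. Its boundedness depends on a sign.

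\textit{Proposition 4.} Let $(M,g)$ be globally hyperbolic. Then $\tau$ is bounded on $\mathcal{W}$ if and only if $Q(\xi;\xi,\xi)\leq0$ for all future null vectors $\xi$ over $I$.

\textit{Proof.} If the inequality holds, (\ref{asym}) gives $\alpha\geq-c_{1}\Gamma_{e}$ for a constant $c_{1}>0$. Hence $l_{u}\geq\exp(-c_{1}L)$ and $\tau\leq L\exp(c_{1}L)$. Otherwise, carry out the construction of Lemma 4 with $Q(\xi;\xi,\xi)>0$. As $\beta\rightarrow1$, $l_{u}$ tends to zero uniformly on the last leg, whose metric length has a positive limit. Thus $\tau\rightarrow\infty$, also after sufficiently fine rounding. $\square$

\subsection{Synchronization and calibration}

1. \textit{Definition.} A quantity $l_{u}^{a}|k|^{c}$, with real $(a,c)\neq(0,0)$, is \textit{synchronizable} if, for all end data and all initial values of $l_{u}$ and $k$, its value at $q$ is the same on all lines of $\mathcal{W}$.

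\textit{Proposition 5.} Let $M$ be simply connected. The necessary and sufficient condition for $l_{u}^{a}|k|^{c}$ to be synchronizable is:

(a) for $c=0$, that (S) holds on $M$ and $\zeta:=a\sigma$ is closed;

(b) for $c\neq0$, that (V) holds on $M$ and $\zeta:=a\sigma+cw$ is closed.

The quantity is constant along every world line if and only if the same algebraic condition holds and $\zeta=0$.

\textit{Proof.} Synchronizability implies $\rho^{a}(|Sk|/|k|)^{c}=1$ on $\mathcal{C}$, for all end data. Every event lies in some set $I$. If $c=0$, Proposition 2(c) excludes type III. If $c\neq0$, types II and III are both excluded, because in either case $\mathcal{C}$ contains pairs $(1,S)$ in which $S$ is not an isometry. The algebraic conditions are therefore necessary.

When they hold, the quantity is multiplied along $\gamma$ by $\exp\frac12\int_{\gamma}\zeta$. If this factor is constant on $\mathcal{W}$, variations of $\gamma$ supported away from its ends give $d\zeta(e,\cdot)=0$. This holds for every timelike direction, so $d\zeta=0$. Conversely, a closed $\zeta$ is exact on $M$. Finally, the factor is $1$ on every world line exactly when $\zeta=0$. $\square$

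For the three quantities of \cite{Manoff} this gives
\[
\begin{array}{c|l|l}
&\text{synchronizable}&\text{constant on every world line}\\\hline
l_{u}&\text{(S)},\ d\sigma=0&\text{(S)},\ \sigma=0\\
\omega&\text{(V)},\ d(w+\eta)=0&\text{(V)},\ w+\eta=0\\
\lambda&\text{(V)},\ dw=0&\text{(V)},\ w=0
\end{array}
\]
For Weyl spaces the first row contains the theorem of \cite{ADR}. Its sufficiency in general is implicit in \cite{DLOR}. The table shows that a free-running emitter is calibrated on all world lines only if $Q=0$. It also shows that for $\eta=-w\neq0$ the frequency is constant while $l_{u}$ and $\lambda$ vary. The two separate conditions given for constant frequency in Section 2.3 of \cite{Manoff} are thus sufficient but not necessary.

2. \textit{Remark.} A response with $\kappa,K=O(\Gamma_{e})$ changes $\log l_{\gamma}$, $\mu(\gamma)$, and the integrals in the proof of Proposition 3 by bounded amounts. Since Proposition 1 holds for every response, the orders in Proposition 3 are unchanged. In particular, in a globally hyperbolic space no correction in which $\kappa$ and $K$ are scalars given by 1-forms evaluated on $e$ can synchronize the frequency in a region of type II or III.

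\textit{Remark.} If the torsion vanishes, (V) is equivalent to
\[
\nabla_{X}Y=\nabla_{X}^{g}Y-\tfrac12w(X)Y-\tfrac12w(Y)X+g(X,Y)(\tfrac12w-\eta)^{\sharp},
\]
where $\nabla^{g}$ is the Levi-Civita connection. By \cite[Theorem 1]{MS}, the symmetric connections of this form are exactly those for which all null geodesics of $g$ are unparametrized autoparallels. This is the compatibility axiom of Ehlers, Pirani, and Schild \cite{EPS}. By Proposition 3, a globally hyperbolic space without torsion satisfies that axiom if and only if, for each choice of end data, the frequency ratio of reunited free-running emitters is bounded.

3. \textit{Example 1.} Take the Minkowski metric, the 2-form $F=dx^{1}\wedge dx^{2}$, and any connection with
\[
Q(X;Y,Z)=F(X,Y)\,dt(Z)+F(X,Z)\,dt(Y).
\]
Then (S) holds with $\sigma=0$, so every clock measures metric arc length and the effect of \cite{DLOR} vanishes identically. However, $Q(\xi;\xi,\partial_{2})\neq0$ for $\xi=\partial_{t}+\partial_{1}$. Every region is of type II, and the frequency ratio is unbounded.

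\textit{Example 2.} Take $g=-dt^{2}+\exp(2ht)\,d\mathbf{x}^{2}$ with a constant $h>0$, and the connection whose components vanish in these co-ordinates. It is flat and symmetric, so parallel transport shows no second clock effect \cite{BHK}. Nevertheless
\[
Q(X;Y,Z)=2h\,dt(X)[g(Y,Z)+dt(Y)dt(Z)]
\]
is of type III, and by Proposition 4 the reading between any two chronologically related events is unbounded. With $f_{0}=\partial_{t}$ one finds $\log l_{\gamma}=-h\int(\Gamma_{e}^{2}-1)\,dt$. Let $p$ and $q$ lie on one comoving line, separated by the time $T$, with $e_{p}=e_{q}=\partial_{t}$. The extreme values of this integral are given by that line and, in the limit, by a journey out and back at the greatest allowed speed. Hence
\[
\Delta_{l}(\Gamma)=hT(\Gamma^{2}-1).
\]

\section{Conclusions}

The final states of a standard emitter have been described, up to closure, by one scalar integral and one majorization relation, for every connection and every smooth response. For free-running emitters the comparison of two histories is decided by the values of the non-metricity on the light cone, and the torsion plays no part in the classification. \textit{Equality of clock rates does not imply equality of frequencies: in a globally hyperbolic space the frequency ratio is bounded only when the non-metricity has the form} (V). The same analysis gives the exact conditions under which $l_{u}$, $\omega$, and $\lambda$ can be synchronized or remain constant without a correcting transport.

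The constructions use world lines whose accelerations have no common bound. The set of states attainable under a prescribed bound on the acceleration has not been determined here.

\end{document}
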